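# The exact measurement threshold for sparsity pattern recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher, Rangan and Goyal gave a necessary condition on the number of noisy Gaussian measurements for maximum likelihood (ML) to recover the support of a sparse vector. We determine the exact threshold, up to a factor $1+o(1)$, for every sequence of signals. The only assumption is that the number of zero coordinates tends to infinity. The sparsity, the signal-to-noise ratio and the sizes of the coefficients are arbitrary. The same formula is the minimax threshold over all estimators, and below it the error probability tends to one.

## 1. Results

We observe $X$ and
$$y=X\beta+w,$$
where $X\in\mathbb R^{m\times n}$ and $w\in\mathbb R^m$ have independent $N(0,1)$ entries. The support $S$ of $\beta$ has known size $k\ge1$. Put
$$N=n-k,\qquad d=m-k,\qquad R_T=\operatorname{dist}^2(y,\operatorname{span}X_T).$$
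The ML estimator, or best subset selection, *succeeds* if $R_S<R_T$ for every $k$-set $T\ne S$.

The *profile* of $\beta$ is the list $b=(b_1\le\dots\le b_k)$ of its nonzero magnitudes. Let $\mathcal O(b)$ be the set of signals with profile $b$. Let $\Theta(b)$ be the set of signals with $k$ nonzero entries whose profile is at least $b$ coordinatewise. With $s_\ell=b_1^2+\dots+b_\ell^2$ and $H_\ell=\ell\log(1+N/\ell)$, define
$$D_1=\max_{j\le k}\frac{2(\sqrt{\log j}+\sqrt{\log N})^2}{b_j^2},\qquad D_2=\max_{\ell\le k}\frac{2H_\ell}{\log(1+s_\ell)},\qquad D=\max(D_1,D_2).$$

**Theorem 1.** Let $k,m,b$ depend arbitrarily on $n$, with $N\to\infty$. Fix $\varepsilon\in(0,1)$.

- **(a)** If $m\ge(1+\varepsilon)(k+D)$, then ML succeeds with probability tending to 1, uniformly on $\Theta(b)$.
- **(b)** If $m\le(1-\varepsilon)(k+D)$, then ML succeeds with probability tending to 0, uniformly on $\mathcal O(b)$.
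- **(c)** If $m\le(1-\varepsilon)(k+D)$, then
$$\sup_{\hat S}\ \inf_{\beta\in\Theta(b)}\mathbb P_\beta(\hat S=S)\to0,$$
where the supremum is over all estimators. If also $D/k\to\infty$, then $\Theta(b)$ can be replaced by $\mathcal O(b)$.

When $k=o(n)$, the hypotheses can be weakened to $m-k\ge(1+\varepsilon)D$ in (a), and to $m-k\le(1-\varepsilon)D$ in (b) and (c).

**Corollary 2.** For the class $\{\min_{j\in S}|\beta_j|\ge a\}$, the minimax threshold is
$$m^*=k+\max\left\{\frac{2\big(\sqrt{\log k}+\sqrt{\log(n-k)}\big)^2}{a^2},\ \frac{2k\log(n/k)}{\log(1+ka^2)}\right\}$$
for all sequences $k,a$ with $n-k\to\infty$. It is attained by ML.

For example, if $a$ is constant and $k=n^\theta$ with $0<\theta<1$, then $m^*\sim(2/\theta-1)k$. If $k=\alpha n$ and $a^2=c(\log n)/n$, then $m^*\sim(\alpha+8/c)n$.

In the notation of [1], $\mathsf{SNR}=\|\beta\|^2$ and $\mathsf{MAR}\cdot\mathsf{SNR}=kb_1^2$.

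**Corollary 3.** Fix $\mathsf{SNR}$ and $\mathsf{MAR}$, and let $\lambda$ be their product. Let $k\to\infty$, $k\le n/2$ and $\log k/\log n\to\theta\in[0,1]$. The minimax threshold over signals with this $\mathsf{SNR}$ and $\mathsf{MAR}$ is
$$2k\log n\cdot\max\left\{\frac{(1+\sqrt\theta)^2}{\lambda},\ \frac{1-\theta}{\log(1+\lambda)}\right\}.$$

### Previous work

Fletcher, Rangan and Goyal [1] proved that ML fails if $m<k-1+(2-\delta)k\log(n-k)/\lambda$. They also proved that a correlation estimator succeeds if $m>(8+\delta)(1+\mathsf{SNR})k\log(n-k)/\lambda$. Corollary 3 shows that their necessary constant is strictly too small for every $\theta$ and $\lambda$. The strongest later results that I know are the following.

- **Orders of magnitude.** Wang, Wainwright and Ramchandran [2] proved essentially that $m\ge D_2$ is necessary for constant profiles. Sufficient conditions that match the necessary ones up to constant factors in wide regimes are due to Wainwright [3] and Rahnama Rad [4]. Gao and Aragam [5] treat correlated designs.
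- **The term $D_2$.** Jin, Kim and Rao [6] showed that $D_2$ is the threshold for fixed $k$ and fixed coefficients. Scarlett and Cevher [7] proved a strong converse at $D_2$ for $k=o(n)$. They matched it under particular scalings, with a decoder that knows the list of nonzero values. Reeves, Xu and Zadik [8] found a sharp transition at $2k\log(n/k)/\log(1+ka^2)$ for *approximate* recovery of sufficiently sparse binary signals.
- **The term $D_1$.** For constant profiles, its constant is the exact recovery boundary of the normal means model [9, 10]. Ndaoud and Tsybakov [11] transfer Hamming risk bounds from that model to regression, at an extra cost of order $k\log(en/k)$ samples. This gives a sharp constant when that cost is negligible. They list the transition for $a=\Omega(1)$ as open. Roy, Tewari and Zhu [12] obtained the sharp minimax constant for ML with unequal coefficients when $k=O(\log n)$ and $m$ is a power of $n$.

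### What is new

The earlier sharp constants concern special regimes in which one of $D_1,D_2$ determines the answer and the additive $k$ is negligible. Theorem 1 covers all regimes. These include polynomial sparsity at fixed SNR, where $D_1$ and $D_2$ compete, and the two examples after Corollary 2, where $k$ contributes at leading order. To my knowledge, the following are new:

1. sharp achievability for arbitrary unknown coefficients;
2. the converse $k+D$ for all estimators;
3. the exact ML threshold for each individual signal.

We make no claim about efficient algorithms.

## 2. Preliminaries

"Whp" means with probability tending to 1, and $\gamma$ denotes standard Gaussian measure. We pass to subsequences freely. In particular, it suffices to treat the *sparse case* $k=o(n)$ and the *dense case* $k\ge cn$. We use six standard facts.

**(F1)** Let $\psi(x)=x-1+e^{-x}$. For $x>0$, both $\mathbb P(\chi^2_\nu\le\nu e^{-x})$ and $\mathbb P(\chi_\nu^2\ge\nu e^x)$ are at most $e^{-\nu\psi(x)/2}$. The ratio $\psi(x)/x$ is positive and increasing.

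**(F2)** The squared distance $Z$ from a unit vector in $\mathbb R^{u+v}$ to the span of $v$ independent standard Gaussian vectors has law $\mathrm{Beta}(u/2,v/2)$. For $0<t<1$,
$$\mathbb E Z^{-tu/2}\le(1-t)^{-v}.$$
Indeed, $Z$ stochastically dominates $\mathrm{Beta}(u/2,v)$, for which this moment equals $\prod_{i=0}^{v-1}\frac{u/2+i}{(1-t)u/2+i}$.

**(F3)** The least singular value of a $q\times r$ standard Gaussian matrix, $q\ge r$, is at least $\sqrt q-\sqrt r-t$ with probability at least $1-e^{-t^2/2}$ [13].

**(F4)** By Gaussian isoperimetry, a standard Gaussian vector lies within distance $\sqrt{2\log(1/\gamma(F))}+t$ of a Borel set $F$ with probability at least $1-e^{-t^2/2}$.

**(F5)** By Hölder's inequality, $\gamma(F+h)\le\gamma(F)^{8/9}e^{4\|h\|^2}$.

**(F6)** Two jointly Gaussian standard vectors with cross-covariance $\rho I$, $0\le\rho\le1$, both lie in $F$ with probability at most $\gamma(F)^{2/(1+\rho)}\le\gamma(F)^{2-2\rho}$. This is Nelson's hypercontractivity [14].

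As in [1], we also use projections. Let $A\subseteq S$ have size $\ell$, and project onto the orthogonal complement of $\operatorname{span}X_{S\setminus A}$. The result is the same model with $d+\ell$ rows, $N+\ell$ columns and nonzero coefficients $\beta_A$. The residuals $R_T$ with $T\supseteq S\setminus A$ are unchanged.

## 3. Proof of Theorem 1(a)

Since $D$ is nonincreasing in $b$, we may assume that $S=\{1,\dots,k\}$ and $|\beta_j|=b_j$. We have $d\ge(1+\varepsilon)D$, and in the dense case also $d\ge\varepsilon k$.

Let $G_\ell=\ell\log(en/\ell)$. It satisfies $\max(\ell,\log n)\le G_\ell\le n$, and it bounds both $\log\binom k\ell$ and $\log\binom N\ell$. By dominated convergence,
$$\sum_{\ell=1}^n e^{-cG_\ell}\to0\quad\text{for every }c>0.\tag{1}$$

For a competitor $T$, write $A=S\setminus T$, $B=T\setminus S$ and $\ell=|A|=|B|$. Call $T$, $A$ and $\ell$ *near* if $G_\ell\le\delta d$, and *far* otherwise. The constant $\delta=\delta(\varepsilon)$ is chosen next.

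### Near competitors

If there are any, then $\log n\le\delta d$. There are at most $e^{3\delta d}$ of them, and each has $\ell\le\delta d$.

Let $\hat\beta$ be the least squares fit on $S$, and let $z=y-X_S\hat\beta$. Then $\hat\beta_j-\beta_j=g_j/V_j$, where $g_j\sim N(0,1)$ and $V_j^2\sim\chi^2_{d+1}$. Put $u_j=\sqrt{2\log j}$ and $u=\sqrt{2\log N}$. Let $\Pi$ be the projection orthogonal to $\operatorname{span}X_{S\cap T}$.

Fix a small $\eta>0$ and put $\sigma=(1-\eta)^2d$. If $\delta$ is small enough in terms of $\eta$, the following hold whp.

1. $V_j^2\ge\sigma$ for all $j\le k$, by (F1).
2. $|g_j|\le(1+\eta)u_j+\eta u$ for all $j\le k$. The failure probability is at most $2N^{-\eta^2}\sum_jj^{-(1+\eta)^2}$.
3. $|\langle X_i,z\rangle|\le(1+\eta)u\sqrt d$ for all $i\notin S$. These columns are independent of $z$, and $\|z\|^2\sim\chi_d^2$.
4. For every near $T$, the least singular value of $\Pi X_{A\cup B}$ is at least $\sqrt\sigma$, by (F3).

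Since $d\ge(1+\varepsilon)D_1$, we have $b_j\sqrt d\ge\sqrt{1+\varepsilon}\,(u_j+u)$. For $\eta$ small in terms of $\varepsilon$, items 1–3 therefore give
$$\sigma\min_{j\in S}|\hat\beta_j|>\max_{i\notin S}|\langle X_i,z\rangle|.$$
Using $z\perp\operatorname{span}X_S$ and item 4, every near $T$ satisfies
$$\begin{aligned}R_T-R_S&=\min_v\left\{\|\Pi(X_A\hat\beta_A-X_Bv)\|^2-2\langle X_B^\top z,v\rangle\right\}\\&\ge\sigma\|\hat\beta_A\|^2-\|X_B^\top z\|^2/\sigma>0.\end{aligned}$$

### Far competitors

Now put $\eta=\varepsilon/8$. Since $R_S\sim\chi_d^2$, (F1) and (1) show that whp
$$R_S\le d\,e^{2\eta G_\ell/d}\quad\text{for all far }\ell.\tag{2}$$

Let $s_A=\|\beta_A\|^2$ and $J_A=\frac d2\log(1+s_A)$. Call a far set $A$ *heavy* if $J_A\ge(4+1/\delta)G_\ell$, and *light* otherwise.

The vector $X_A\beta_A+w$ is independent of $X_T$, so $R_T\sim(1+s_A)\chi_d^2$. For heavy $A$, (F1) and $\psi(x)\ge x-1$ give
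$$\mathbb P\big(R_T\le d\,e^{2G_\ell/d}\big)\le e^{-J_A+G_\ell+d/2}\le e^{-3G_\ell}.$$
There are at most $e^{2G_\ell}$ competitors for each $\ell$. By (1) and (2), whp $R_T>R_S$ whenever $A$ is heavy.

**Dense case.** Here $d\ge cn$, so every far $\ell$ is at least $c'n$. Also $s_A\ge\ell b_1^2\ge2\ell(\log N)/d$. Since $t\mapsto t\log(1+x/t)$ is increasing,
$$J_A\ge\frac{cn}2\log\Big(1+\frac{2c'}c\log N\Big)\gg n\ge G_\ell.$$
Thus every far set is heavy, and we are done.

**Sparse case.** Here $H_\ell\sim G_\ell$ and $\ell=o(G_\ell)$, uniformly in $\ell\le k$. So for large $n$,
$$\tfrac d2\log(1+s_\ell)\ge(1+\varepsilon/2)G_\ell\quad\text{for all }\ell\le k.\tag{3}$$
In particular, every far $A$ has $J_A\ge(1+\varepsilon/2)G_\ell$ and $\log(1+s_A)\ge2\delta$.

*Claim: there are $e^{o(G_\ell)}$ light sets of size $\ell$, uniformly in $\ell$.*

Fix $\alpha\in(0,1)$ and a large integer $L$. Suppose that a far $A$ has more than $\alpha\ell$ elements exceeding $L\ell$. Then $L\ell<k$ and $s_{L\ell}\le L\ell\, b_{L\ell}^2\le(L/\alpha)s_A$. Hence
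$$\log(1+s_{L\ell})\le\Big(1+\frac{\log(L/\alpha)}{2\delta}\Big)\log(1+s_A).$$
Apply (3) at $L\ell$, and use $G_{L\ell}\ge LG_\ell/2$ for large $n$. This gives
$$J_A\ge\frac{L\,G_\ell}{2+\delta^{-1}\log(L/\alpha)}.$$
So $A$ is heavy if $L=L(\alpha,\delta)$ is large. The number of light sets is therefore at most
$$2^{L\ell}\big(en/(\alpha\ell)\big)^{\alpha\ell}=e^{(\alpha+o(1))G_\ell}.$$
Since $\alpha$ is arbitrary, the claim follows.

By projection, $R_T=(1+s_A)W_AZ_T$, where $W_A\sim\chi^2_{d+\ell}$ does not depend on $B$, and $Z_T\sim\mathrm{Beta}(d/2,\ell/2)$. By (F1), and by (F2) with $t(1+\eta)=1+\eta/2$,
$$\mathbb P\big(W_A\le d\,e^{-2\eta G_\ell/d}\big)\le e^{-cG_\ell},\qquad\mathbb P\big(Z_T\le e^{-2(1+\eta)G_\ell/d}\big)\le e^{-(1+\eta/2-o(1))G_\ell},$$
where $c=c(\eta,\delta)>0$.

Sum the first bound over light $A$. Sum the second over light $A$ and the at most $e^{G_\ell}$ choices of $B$. By the claim and (1), both sums tend to 0. So whp every $T$ with light $A$ satisfies
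$$\tfrac d2\log(R_T/d)\ge(\varepsilon/2-2\eta)G_\ell=2\eta G_\ell.$$
Together with (2), this proves (a). ∎

## 4. Two bounds for arbitrary estimators

The *reduced model* has $q$ rows, $N+r$ columns and $r$ nonzero coefficients. A lower bound for all estimators remains true when rows are removed, since an estimator may ignore rows.

**Lemma 4.** Let $d\ge0$, $1\le r\le k$ and $q=d+r$. Suppose the reduced model has a prior on $\Theta(b_1,\dots,b_r)$ under which every estimator succeeds with probability at most $\alpha$. Then the supremum in Theorem 1(c) is at most $\alpha$. If the prior is supported on $\mathcal O(b_1,\dots,b_r)$, then ML succeeds with probability at most $\alpha$ on $\mathcal O(b)$.

*Proof.* Fix a set $K$ of $k-r$ positions. Give them independent values uniform on $[M,2M]$, where $M\ge b_k$, and use the given prior on the other positions. The resulting signal lies in $\Theta(b)$.

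Let $\Pi$ project orthogonally to $\operatorname{span}X_K$. Then $y=\Pi y+X_K(\beta_K+\xi)$, where $\Pi y$ and $\xi$ are functions of $(X,\beta_{K^c},w)$. Deleting $\xi$ changes the joint law of $(S,X,y)$ in total variation by at most $\mathbb E\min(1,\|\xi\|_1/M)$. This tends to 0 as $M\to\infty$ with $n$ fixed.

After the deletion, the data can be generated from the reduced model and independent randomness. This proves the first statement.

For the second, success of ML implies its success in the projected model. By symmetry, the probability of the latter is constant on $\mathcal O(b_1,\dots,b_r)$. ∎

**Proposition 5.** Suppose that $q/\log(Nr)\to\infty$ and
$$qb_r^2\le2(1-\varepsilon)\big(\sqrt{\log r}+\sqrt{\log N}\big)^2.$$
Place $b_1,\dots,b_r$ at uniformly random distinct positions in the reduced model. Then every estimator succeeds with probability $o(1)$.

*Proof.* Fix an integer $L$. Given $\beta$ and $w$, the variables $g_i=\langle X_i,w\rangle/\|w\|$ are independent standard normals. They are also independent of the components of the columns orthogonal to $w$.

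Let $i$ minimize $g_i$ over $S$. Let $j$ be any of the $L$ indices outside $S$ with the largest $g_j$. Then
$$g_j-g_i=(1+o_P(1))\big(\sqrt{2\log r}+\sqrt{2\log N}\big),\qquad\|X_j-X_i\|^2=(2+o_P(1))q.$$
Moving the value $\beta_i\le b_r$ from $i$ to $j$ changes $\|y-X\beta\|^2$ by
$$\beta_i^2\|X_j-X_i\|^2-2\beta_i\|w\|(g_j-g_i),$$
which is negative whp.

Given $(X,y)$, call a placement *bad* if at least $L$ of its neighbours have at least as much posterior mass. A neighbour is obtained by moving one value to an empty position. We have shown that the true placement is bad whp.

Distinct placements with the same support have disjoint sets of neighbours, because the move can be undone uniquely. So the bad placements with any given support have total posterior mass at most $1/L$. Every estimator therefore succeeds with probability at most $1/L+o(1)$. ∎

Part (i) of the next proposition is known [7]. Part (ii) shows that uncertainty about the values costs $r$ further measurements. Both use the Verdú–Han change of measure [15].

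**Proposition 6.** Let $r=o(N)$ and $Q=2(1-\varepsilon)H_r/\log(1+s_r)$. In the reduced model, every estimator succeeds with probability $o(1)$:

- **(i)** under some prior on $\mathcal O(b_1,\dots,b_r)$, if $q\le Q$;
- **(ii)** under some prior on $\Theta(b_1,\dots,b_r)$, if $0\le q-r\le Q$.

*Proof.* Write $H=H_r$ and $s=s_r$, so that $r=o(H)$. Choose $\eta>0$ with $(1+\eta)^2(1-\varepsilon)\le1-\varepsilon/2$.

Choose $S$ uniformly, and put the value $b_i+hU_i$ at its $i$-th position, with the $U_i$ independent and uniform on $[0,1]$. Take $h=0$ in (i) and $h=\eta\sqrt{s/r}$ in (ii). Then $\|\beta\|^2\le s':=(1+\eta)^2s$, and $\log(1+s')\le(1+\eta)^2\log(1+s)$.

Let $p_S$ be the density of $y$ given $(X,S)$, and let $\varphi$ be the $N(0,(1+s')I_q)$ density. Put $\iota=\log(p_S(y)/\varphi(y))$. The decision regions are disjoint and there are at least $e^H$ supports. Hence, for every $t$,
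$$\mathbb P(\hat S=S)\le\mathbb P(\iota>t)+e^{t-H}.\tag{4}$$

We have $p_S(y)\le(2\pi)^{-q/2}e^{-R_S/2-\Gamma}$, where $\Gamma=0$ in (i) and
$$\Gamma=\max\Big\{0,\ \tfrac12\log\det\big(h^2X_S^\top X_S/2\pi\big)\Big\}$$
in (ii). To get the determinant, bound the prior density of the values by $h^{-r}$ and integrate over $\mathbb R^r$. Therefore
$$\iota\le\frac q2\log(1+s')-\Gamma+\frac12\Big(\frac{\|y\|^2}{1+\|\beta\|^2}-\|w\|^2\Big)+\frac12\big(\|w\|^2-R_S\big).$$

The last term is $O_P(r)$. Given $\beta$, the preceding bracket is a sum of $q$ independent centered variables, each of variance
$$\frac{4\|\beta\|^2}{1+\|\beta\|^2}\le4\min\{1,\log(1+s')\}.$$
In both cases the total variance is $O(H)$, so the bracket is $o_P(H)$.

In (ii), $\det(X_S^\top X_S)$ is a product of chi-squared variables with $q-r+1,\dots,q$ degrees of freedom. By (F1), $\mathbb E\max\{0,\log(\nu/\chi_\nu^2)\}$ is bounded in $\nu$. Hence $\log\det(X_S^\top X_S)\ge\log r!-O_P(r)$, and
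$$\Gamma\ge\frac r2\max(0,\log s)-O_P(r)\ge\frac r2\log(1+s')-O_P(r).$$

In both cases we obtain $\iota\le(1-\varepsilon/2+o_P(1))H$. Take $t=(1-\varepsilon/4)H$ in (4). ∎

## 5. Approximation by irrelevant columns

Proposition 6(ii) randomizes the values, so it does not show that ML fails on a given signal. For that we need the following sharp lower bound on the maximal spurious correlation. Fan, Shao and Zhou [16] studied this quantity for subsets that are small relative to the dimension. Here the two are comparable.

**Proposition 7.** Let $\ell=o(N)$, $1\le d=O(\ell)$ and $q=d+\ell$. Let $X$ be a $q\times N$ standard Gaussian matrix and $u$ a fixed unit vector. For every $\varepsilon\in(0,1)$, whp
$$\min_{|T|=\ell}\operatorname{dist}^2(u,\operatorname{span}X_T)\le e^{-2(1-\varepsilon)H_\ell/d}.$$

We first show that a set of targets of measure $e^{-O(d)}$ is well approximated. We then use $o(d)$ more columns to move a typical target into that set. The second step rests on the next lemma. Its proof combines a second moment bound with concentration, an idea that goes back to Frieze [17]. Klartag and Regev [18] used hypercontractivity for a related question about random subspaces.

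**Lemma 8.** There are absolute constants $C,M_0$ with the following property. Let $\Omega\subseteq\mathbb R^q$ be Borel with $\gamma(\Omega)\ge e^{-\Lambda}$, where $\Lambda\ge2$, and let $M\ge M_0$. Among $rM$ independent standard Gaussian vectors, some $r$ span a subspace meeting $\Omega$, with probability at least
$$1-\frac Cr\Big(\frac\Lambda{\log M}+\log\Lambda\Big).$$

*Proof.* Take an infinite sequence of independent blocks, each of $M$ Gaussian vectors.

*One trial.* Suppose $\gamma(\Omega)=p=e^{-L}$ with $L\ge L_0$, a large absolute constant. Take $t=\lceil4L/\log M\rceil$ fresh blocks $Y=(Y_{i,a})$. For $v\in[M]^t$, put $z_v=t^{-1/2}\sum_iY_{i,v_i}$. Define
$$f(z)=M^{-t}\sum_v\mathbf 1_\Omega\Big(\tfrac14z+\tfrac{\sqrt{15}}4z_v\Big),\qquad I_1=\int f\,d\gamma,\qquad I_2=\int f^2\,d\gamma,$$
and let $\Omega'=\{f>0\}$. We claim that $\gamma(\Omega')\ge e^{-L/2}$ with probability at least $1/2$.

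The correlation $\rho$ of $z_v$ and $z_{v'}$ is the fraction of coordinates where $v$ and $v'$ agree. The average of $e^{2L\rho}$ over all pairs is
$$\Big(1+\frac{e^{2L/t}-1}M\Big)^t\le e^\omega,\qquad\text{where }\omega:=\frac t{\sqrt M}\le1+\frac{4L}{\sqrt M}.$$
By (F6),
$$\mathbb EI_1=p,\qquad\mathbb EI_1^2\le p^2e^\omega,\qquad\mathbb EI_2\le p^2e^{L/8+\omega}.$$

The Paley–Zygmund inequality gives $\mathbb P(I_1\ge p/2)\ge e^{-\omega}/4$. By (F4), with probability at least $3/4$ there is an array $Y'$ with $I_1(Y')\ge p/2$ and $\|Y-Y'\|_F^2=O(1+\omega)$.

Replacing $Y$ by $Y'$ moves each $z_v$ by at most $\|Y-Y'\|_F$. So (F5) and Jensen's inequality give
$$I_1(Y')\le I_1(Y)^{8/9}e^{64\|Y-Y'\|_F^2}.$$
Thus $I_1\ge p^{9/8}e^{-O(1+\omega)}$ with probability at least $3/4$. Also $I_2\le4\mathbb EI_2$ with probability at least $3/4$. When both hold, Cauchy–Schwarz gives
$$\gamma(\Omega')\ge I_1^2/I_2\ge e^{-3L/8-O(1+\omega)}\ge e^{-L/2},$$
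provided $L_0$ and $M_0$ are large. This proves the claim.

*Iteration.* Repeat trials until one succeeds, replace $\Omega$ by $\Omega'$, and continue until the current set has measure at least $e^{-L_0}$. Then draw blocks until some vector lies in the current set. The expected number of blocks used is at most
$$e^{L_0}+2\sum_{0\le i\le\log_2\Lambda}\Big(1+\frac{4\Lambda2^{-i}}{\log M}\Big)=O\Big(\frac\Lambda{\log M}+\log\Lambda\Big).$$

If a subspace meets $\Omega'$, then adding one suitable vector from each block of that trial gives a subspace meeting $\Omega$. Working backwards, we meet the original set with at most one vector per block used. Markov's inequality finishes the proof. ∎

*Proof of Proposition 7.* Write $H=H_\ell$, and note that $H/\ell\to\infty$ and $H/d\to\infty$. Put
$$\rho_T(y)=\operatorname{dist}^2(y,\operatorname{span}X_T)/\|y\|^2,\qquad x=e^{-2(1-\varepsilon)H/d}.$$
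By rotation invariance, the law of $\min_T\rho_T(y)$ is the same for every $y\neq0$. Let $F_i$ be the distribution function of $\mathrm{Beta}(d/2,i/2)$. It increases with $i$.

If $\ell=1$, then $d$ is bounded, the $\rho_T(u)$ are independent, and $NF_1(x)\ge cNx^{d/2}\to\infty$. So assume $\ell\ge2$.

**Step 1.** Let $\mathcal C=\{y:\min_{|T|=\ell}\rho_T(y)\le x\}$. We show that for each $\zeta>0$ there is $C_\zeta$ such that, for large $N$,
$$\mathbb P\big(\gamma(\mathcal C)\ge e^{-C_\zeta d}\big)\ge1-\zeta.\tag{5}$$

Let $Z(X,y)$ count the $\ell$-sets with $\rho_T(y)\le x$. For almost every $X$,
$$\int Z\,d\gamma=\mu:=\binom N\ell F_\ell(x)\ge\binom N\ell x^{d/2}\ge e^{(\varepsilon-o(1))H}.$$
Define a law $\mathbb P^*$ by choosing $T$ uniformly and conditioning an independent Gaussian pair $(X,y)$ on $\rho_T(y)\le x$. The pair then has density $Z/\mu$ relative to the Gaussian law. In particular, the marginal law of $X$ is unchanged.

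Under $\mathbb P^*$, given $X_T$, the projection of $y$ on $\operatorname{span}X_T$ has uniform direction. Let $J\subseteq T$ with $|T\setminus J|=i\ge1$. Then $\rho_J$ is at least a $\mathrm{Beta}(i/2,(\ell-i)/2)$ variable, and it equals 1 if $J$ is empty. By (F2) with $t=1/2$,
$$\mathbb P^*(\rho_J\le c)\le2^\ell c^{i/4}.$$
Choose $c=c(\varepsilon,\zeta)<1$ so small that $4^\ell c^{\varepsilon\ell/8}\le\zeta/4$. With probability at least $1-\zeta/4$, we then have $\rho_J>c$ for all $J$ with $i\ge\varepsilon\ell/2$.

Condition on such a triple $(T,X_T,y)$. The other columns are still independent Gaussians. If $T'\cap T=J$ and $i\ge\varepsilon\ell/2$, then $T'$ is counted by $Z$ with probability
$$F_i(x/\rho_J)\le F_\ell(x/c)\le c^{-d/2}F_\ell(x).$$
The last inequality holds because the density of $F_\ell$ is $t^{d/2-1}$ times a nonincreasing function. The number of sets $T'$ with $i<\varepsilon\ell/2$ is at most
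$$2^\ell\big(2eN/(\varepsilon\ell)\big)^{\varepsilon\ell/2}=e^{(\varepsilon/2+o(1))H}\le\mu.$$

So the conditional mean of $Z$ is at most $2c^{-d/2}\mu$. With $K=8c^{-d/2}/\zeta$, Markov's inequality gives $\mathbb P^*(Z>K\mu)\le\zeta/2$. Hence, with probability at least $1-\zeta$ over $X$,
$$\frac12\le\mathbb P^*(Z\le K\mu\mid X)=\int\frac Z\mu\mathbf 1\{Z\le K\mu\}\,d\gamma\le K\gamma(\mathcal C).$$
This proves (5).

**Step 2: bounded $d$.** By (5), $\mathbb P(u\in\mathcal C)=\mathbb E\gamma(\mathcal C)$ is bounded away from 0. Apply this, with $\varepsilon/2$, to each of $\lfloor\log(N/\ell)\rfloor$ disjoint groups of columns of equal size, as large as possible. Passing to a group changes $H$ by a factor $1+o(1)$. The groups are independent, so whp one of them succeeds.

**Step 3: $d\to\infty$.** Let $M=\lfloor N/\ell\rfloor$. Choose an integer $r=o(d)$ with $r\gg d/\log M+\log d$. Then $r=o(\ell)$, and eventually $rM\le N/2$.

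Apply Step 1 to half of the columns, with $(\ell-r,\,d+r,\,\varepsilon/2)$ in place of $(\ell,d,\varepsilon)$. The resulting set $\mathcal C$ has accuracy $x'=e^{-(2-\varepsilon+o(1))H/d}$. With probability at least $1-\zeta$, it has measure at least $e^{-O(d)}$. Fix columns for which this holds. Constants may now depend on $\zeta$.

By (F1), for large $C'$ the set $\mathcal C_0=\mathcal C\cap\{\|z\|^2\le C'q\}$ still has measure at least $e^{-O(d)}$. Let $y$ be an independent standard Gaussian vector, and put $\Omega_y=\sqrt2\,\mathcal C_0-y$. Then $\mathbb E\gamma(\Omega_y)=\gamma(\mathcal C_0)$. So the set
$$\{y':\gamma(\Omega_{y'})\ge\gamma(\mathcal C_0)/2\}$$
has measure at least $\gamma(\mathcal C_0)/2$. By (F4), whp $y$ lies within $O(\sqrt d)$ of it. By (F5), whp $\gamma(\Omega_y)\ge e^{-O(d)}$.

By Lemma 8, whp the span of some $r$ unused columns contains a point $z\in\Omega_y$. Since $y+z\in\sqrt2\,\mathcal C_0$, it lies within squared distance $2C'qx'$ of the span of $\ell-r$ columns from the first half. Also $\|y\|^2\ge q/2$ whp. These $\ell$ columns together form a set $T$ with
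$$\rho_T(y)\le4C'x'\le x$$
for large $N$. Since $\zeta$ is arbitrary, the proof is complete. ∎

## 6. Proof of Theorem 1(b) and (c)

**Lemma 9.** Assume the sparse case, or the dense case with $D\ge cn$. Along a subsequence, one of the following holds.

- **(I)** $D=D_1$, and a maximizing index $j$ satisfies $D\ge\max(n^{c'},\,j/\log n)$ for some constant $c'>0$.
- **(II)** $D\sim2H_\ell/\log(1+s_\ell)$ for some $\ell=o(N)$.

*Proof.* In the sparse case, (II) holds if $D_2/D\to1$. Otherwise we may assume that $D=D_1\ge(1+\eta)D_2$ for a constant $\eta>0$. Since
$$D_2\ge2(\log N)/b_1^2\ge2(\log N)/b_j^2,$$
the ratio $\log j/\log N$ is bounded away from 0.

Put $t=j/D$. For large $n$ we have $H_j\ge j$ and $s_j\le jb_j^2\le8t\log N$. Thus $D\ge D_2$ gives $2t\le\log(1+8t\log N)$. This forces $t\le\log n$ for large $n$, and (I) follows.

In the dense case, (I) holds if $D=D_1$. Otherwise $D=2H_\ell/\log(1+s_\ell)$ for some $\ell$. Since $b_1^2\ge2(\log N)/D$ and $D\ge c\ell$,
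$$2H_\ell\ge D\log\Big(1+\frac{2\ell\log N}D\Big)\ge c\ell\log\Big(1+\frac{2\log N}c\Big).$$
So $H_\ell/\ell\to\infty$, which means that $\ell=o(N)$. ∎

We now prove (b) and the first statement of (c).

If $d\le0$, all residuals vanish and ML fails. For (c) we may then assume $d=0$, and apply Lemma 4 and Proposition 6(ii) with $r=1$.

So assume $1\le d\le(1-\varepsilon)D$. In the dense case the hypothesis also gives $D\ge\varepsilon k$. Hence Lemma 9 applies.

**Case (I).** Let $r=\min(j,\lfloor D/\log n\rfloor)$. Then $r=o(D)$ and $\log r\ge(1-o(1))\log j$. Put $\bar q=\lfloor(1-\varepsilon/2)D\rfloor$. For large $n$ we have $\bar q\ge d+r$, $\bar q\gg\log n$, and
$$\bar q\,b_r^2\le2(1-\varepsilon/3)\big(\sqrt{\log r}+\sqrt{\log N}\big)^2.$$
Proposition 5 applies with $\bar q$ rows, and hence its conclusion holds with $d+r$ rows. Lemma 4 gives (b) and (c).

**Case (II).** For large $n$,
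$$d\log(1+s_\ell)\le(2-\varepsilon)H_\ell.$$
Proposition 6(ii) and Lemma 4 give (c). If $d/\ell\to\infty$, then Proposition 6(i) applies with $q=d+\ell$, and Lemma 4 gives (b).

It remains to prove (b) when $d=O(\ell)$. Project out the columns of the $k-\ell$ largest coefficients, and call the projected observation $y'$. It is independent of the $N$ projected columns outside $S$. Since $\|y'\|^2\sim(1+s_\ell)\chi^2_{d+\ell}$ and $R_S\sim\chi_d^2$,
$$\log\frac{\|y'\|^2}{R_S}\le\log(1+s_\ell)+\frac\ell d+O_P(1)\le(2-\varepsilon+o_P(1))\frac{H_\ell}d.$$
By Proposition 7, whp there is a competitor $T$ with
$$\log\frac{\|y'\|^2}{R_T}\ge(2-\varepsilon/2)\frac{H_\ell}d.$$
Thus $R_T<R_S$ whp, which proves (b).

**Known profile.** Finally, suppose that $D/k\to\infty$. Then $m\le(1-3\varepsilon/4)D$ eventually, and Lemma 9 applies. Take $r$ as above in Case (I), and $r=\ell$ in Case (II). Fix the positions and values of the $k-r$ largest coefficients, and subtract their contribution from $y$. What remains is the reduced model with $m$ rows. Proposition 5 in Case (I), or Proposition 6(i) in Case (II), proves (c) on $\mathcal O(b)$. This completes the proof of Theorem 1. ∎

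**Remark.** The argument for Case (II) works with $\ell=1$ for every $k$. So (b) and the first statement of (c) also hold whenever $m-k\le2(1-\varepsilon)\log N/\log(1+b_1^2)$. This contains the necessary condition of [1], even in the dense case with $m-k=o(k)$.

## 7. Proofs of the corollaries

*Proof of Corollary 2.* Take $b_j=a$ for all $j$, and let $D'$ be the maximum in the corollary. Clearly $D_1\le D'\le D$. Put $f(\ell)=2H_\ell/\log(1+\ell a^2)$, and fix $\eta>0$. If $\ell a^2\le\eta$, then
$$f(\ell)\le2(1+\eta)\log(1+N)/a^2\le(1+\eta+o(1))D_1.\tag{6}$$

In the sparse case, treat $\ell\le k$ as a real variable with $x=\ell a^2\ge\eta$. For large $n$,
$$\frac{\partial\log f}{\partial\log\ell}\ge1-\frac x{(1+x)\log(1+x)}-\frac1{\log(n/k)}>0.$$
So $f(\ell)\le f(k)\le D'$ in this range. Together with (6), this gives $D\sim D'$.

In the dense case we only need $k+D\sim k+D'$. This is clear if $D=o(k)$ or $D=D_1$. Otherwise we may assume $D\ge cn$, and Lemma 9 gives $D\sim f(\ell)$ with $\ell=o(N)$. Then $H_\ell=o(n)$, so $\ell a^2\to0$. Now (6) gives $D\sim D_1$. ∎

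*Proof of Corollary 3.* Achievability follows from Corollary 2 with $a^2=\lambda/k$. For the converse, take $b_1=\dots=b_{k-1}=a$ and $b_k^2=\mathsf{SNR}-(k-1)a^2\ge a^2$. Every signal in $\mathcal O(b)$ has the prescribed $\mathsf{SNR}$ and $\mathsf{MAR}$. The terms $j=\ell=k-1$ show that $D$ is at least $1-o(1)$ times the claimed threshold. Since $D/k\to\infty$, the second statement of Theorem 1(c) applies. ∎
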